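\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\gauss}[2]{\binom{#1}{#2}_{\!Q}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Hochschild cohomology of Temperley-Lieb and $q$-Schur algebras]{Hochschild cohomology of the Temperley-Lieb and rank two $q$-Schur algebras in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

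\subjclass[2020]{Primary 16E40, 20G43; Secondary 20G42}
\keywords{Hochschild cohomology, Temperley-Lieb algebras, $q$-Schur algebras}

\begin{abstract}
We find the dimension of every Hochschild cohomology group of the $q$-Schur algebra $S_q(2,n)$, over any field and for any $q$. The answer is a single generating function, which depends only on the characteristic and the quantum characteristic. The same formula gives the Hochschild cohomology of the Temperley-Lieb algebra $\TL_n(\delta)$ in all degrees if $\delta \neq 0$ or $n$ is odd, and in degrees up to $n-2$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hochschild cohomology} of a finite dimensional algebra $A$ over a field $k$ is
$$\HH^*(A) = \Ext^*_{A \otimes A^{\mathrm{op}}}(A,A).$$
Its first three groups are the centre, the outer derivations and the first order deformations of $A$, and the whole of it is an invariant of the derived category.

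For the Temperley-Lieb algebras $\TL_n(\delta)$, whose homology with trivial coefficients is studied in \cite{BH,Sroka}, Hochschild cohomology is well understood in characteristic zero. De la Pe\~na and Xi \cite{PX} showed that (for $\delta \neq 0$) a block with $m$ simple modules has Poincar\'e polynomial $m+t+t^2+\dots+t^{2m-2}$. Li, Xu and Chen \cite{LXC} found the ring structure, and Lopatkin \cite{Lopatkin} has recently given a diagrammatic treatment. In positive characteristic the blocks are much more complicated, and the closest earlier result is due to Miemietz and Turner \cite{MT}. They determined the Hochschild cohomology ring of a block of the classical Schur algebra $S(2,n)$, provided that the characteristic $p$ is odd and the number of simple modules in the block is a power of $p$. As far as we know, the dimensions of the groups were not known in general. We compute them here, without decomposing into blocks at all.

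\subsection{Results: $q$-Schur algebras}

Let $k$ be a field of characteristic $p \geq 0$, let $q \in k^\times$, and put $\delta = q+q^{-1}$. Define $[0]=0$, $[1]=1$ and $[r+1]=\delta[r]-[r-1]$. The \emph{quantum characteristic} $\ell$ is the least positive integer with $[\ell]=0$, or $\infty$ if there is none. Set
$$N_0=1, \qquad N_s = \ell p^{s-1} \quad (s \geq 1),$$
except that $N_s = \infty$ for $s \geq 2$ if $p=0$. With the convention $x^\infty=0$, let
$$\Theta(x,t) = \sum_{i \geq 0} \left( x^{N_i-1}-x^{N_{i+1}-1} \right) \prod_{s>i} \frac{1+t x^{N_s}}{1-t^2x^{N_s}}.$$

Write $S_n = S_q(2,n)$ for the $q$-Schur algebra with Hecke parameter $q^2$ (Subsection \ref{subs:recall}). For $q=1$ this is the classical Schur algebra, and in positive characteristic we then have $N_s=p^s$.

\begin{theorem} \label{thm:Schur} For every field $k$ and every $q \in k^\times$,
$$\sum_{n,j \geq 0} \dim \HH^j(S_n) \, x^n t^j = \frac{\Theta(x,t)}{(1-x)(1-x^2)}.$$
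\end{theorem}

The coefficients are easy to extract. Let $c(a) = \lfloor a/2 \rfloor+1$ for $a \geq 0$, and $c(a)=0$ for $a<0$. Consider nonzero sequences $\bj=(j_1,j_2,\dots)$ of non-negative integers with finite sum $|\bj|$, in which $j_s=0$ whenever $N_s=\infty$. Let $w(\bj)=\sum_s \lceil j_s/2 \rceil N_s$, and let $N(\bj)=N_s$ for the least $s$ with $j_s \neq 0$.

\begin{corollary} \label{cor:coeffs} We have $\dim \HH^0(S_n)=c(n)$, and for $j \geq 1$,
$$\dim \HH^j(S_n) = \sum_{|\bj|=j} \Big( c\big(n-w(\bj)\big) - c\big(n-w(\bj)-N(\bj)+1\big) \Big).$$
If $3 \leq \ell < \infty$, then $\HH^j(S_n) \neq 0$ precisely when $0 \leq j \leq 2 \lfloor n/\ell \rfloor$.
\end{corollary}

For instance, the space of outer derivations has dimension
$$\sum_{s \geq 1} \big( c(n-N_s)-c(n-2N_s+1) \big).$$

\subsection{Results: Temperley-Lieb algebras}

The algebra $\TL_n(\delta)$ has a basis of planar pairings of $n$ points on the left and $n$ on the right. These are multiplied by concatenation, each closed loop being replaced by $\delta \in k$. The dimensions of Hochschild cohomology groups are unchanged by field extension, so from now on we take $k$ to be algebraically closed. Every $\delta$ then has the form $q+q^{-1}$.

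\begin{theorem} \label{thm:TL} If $\delta \neq 0$ or $n$ is odd, then $\HH^j(\TL_n(\delta)) \cong \HH^j(S_n)$ for all $j$. The dimensions of these groups are therefore given by Corollary \ref{cor:coeffs}.
\end{theorem}

The isomorphism here is a standard consequence of tilting theory, and the new content is the dimension formula.

\begin{example} Take $\delta=1$, so that $\ell=3$. In characteristic zero the Poincar\'e polynomial of $\HH^*(\TL_{12}(1))$ is $7+t+t^2+\dots+t^8$, as in \cite{PX}. In characteristic $2$ we have $N_1=3$, $N_2=6$, $N_3=12$, and it is
$$7+5t+6t^2+4t^3+4t^4+3t^5+2t^6+t^7+t^8.$$
\end{example}

In the remaining case tilting theory does not apply directly, but the formula survives in a range.

\begin{theorem} \label{thm:even} If $\delta=0$ and $n \geq 2$ is even, then there is a map
$$\HH^j(S_n) \to \HH^j(\TL_n(0))$$
which is an isomorphism for $j \leq n-2$ and an injection for $j=n-1$.
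\end{theorem}

By Corollary \ref{cor:coeffs} the groups $\HH^j(S_n)$ vanish for $j>n$, so this range contains all but the last two of them. We do not determine $\HH^j(\TL_n(0))$ for even $n$ and $j \geq n-1$. Nor do we compute cup products, so \cite{MT} says more than we do about the blocks that it covers.

\subsection{Methods}

The proof of Theorem \ref{thm:Schur} has two steps:
\begin{itemize}
\item a change of rings, which expresses $\HH^*(S_n) \oplus \HH^*(S_{n-1})$ as the cohomology of a commutative algebra $\Gamma$ with coefficients in an explicit module, and
\item a calculation with periodic resolutions over $\Gamma$.
\end{itemize}

Put $Q=q^2$, and write $\gauss{a}{b}$ for the Gaussian binomial coefficient. Let $\Gamma$ be the algebra with basis $\gamma_0,\gamma_1,\dots$ and product
$$\gamma_r \gamma_m = \gauss{r+m}{r} \gamma_{r+m},$$
graded by giving $\gamma_r$ \emph{weight} $2r$. All $\Gamma$-modules are graded by weight, and all maps between them preserve it. We write $H^j(\Gamma;Y)=\Ext^j_\Gamma(k,Y)$, with $k$ in weight $0$, and similarly for graded subalgebras of $\Gamma$.

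\begin{definition} \label{def:X} Let $D$ be the graded dual of $k[\alpha,\beta]$. Thus $D$ has a basis $d_{a,b}$ ($a,b \geq 0$), with $d_{a,b}$ in degree $a+b$, and
$$\alpha d_{a,b}=d_{a-1,b}, \qquad \beta d_{a,b}=d_{a,b-1},$$
where a negative index gives zero. Let $X=\bigoplus_{u \geq 1} D z_u$, with $Dz_u$ a copy of $D$ in weight $2u$, and let $\Gamma$ act by
\begin{equation} \label{eq:action}
\gamma_r \cdot d z_u = \gauss{u+r-1}{r} \prod_{h=u-1}^{u+r-2} (\alpha-Q^h\beta)\, d z_{u+r}.
\end{equation}
Then $X$ is the direct sum of the finite dimensional submodules $X(n)$, where $X(n)$ is spanned by the $d_{a,b}z_u$ with $a+b+u-1=n$.
\end{definition}

The technical result behind Theorem \ref{thm:Schur} is the following.

\begin{theorem} \label{thm:main} We have
$$\sum_{n,j \geq 0} \dim H^j(\Gamma;X(n)) \, x^nt^j = \frac{t\,\Theta(x,t)}{(1-x)^2}.$$
\end{theorem}

We prove this in Section \ref{sec:algebra}. In Section \ref{sec:Schur} we identify $X(n)$, up to a shift of weights, with the Borel subalgebra of $S_n$ (in the sense of Green \cite{Green}) under the adjoint action, and show that
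$$\dim H^{j+1}(\Gamma;X(n)) = \dim \HH^j(S_n)+\dim \HH^j(S_{n-1}).$$
Computing cohomology on a Borel subalgebra is a classical device \cite{Jantzen}, and this identity is modelled on the Grothendieck-Springer resolution of $\mathfrak{gl}_2$, which has degree two. The shift of weights is what makes the calculation possible: after it, every second differential in the periodic resolutions vanishes.

For Theorem \ref{thm:even} we write $\TL_n(0)$ as $e \Lambda e$, with $\Lambda$ derived equivalent to $S_n$, and show that $\Lambda/\Lambda e \Lambda$ is invisible in low degrees. Comparisons of this kind appear in work of Buchweitz \cite{Buchweitz}. A bound of $n/2$ on each side of a bimodule gives a bound of $n$ in total, and the same doubling underlies the work of Cruz and Erdmann \cite{CE} on the relative dominant dimension of tensor space.

\section{Algebra} \label{sec:algebra}

This section contains the proof of Theorem \ref{thm:main}.

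\subsection{The divided power algebra}

Note that $\ell$ is the least positive integer with $1+Q+\dots+Q^{\ell-1}=0$. The $q$-Lucas theorem, combined with the ordinary one, says that if $i \geq 1$ and $N_i<\infty$ then
\begin{equation} \label{eq:Lucas}
\gauss{aN_i+a'}{bN_i+b'} = \binom{a}{b} \gauss{a'}{b'} \qquad (0 \leq a',b' < N_i).
\end{equation}
When $N_i<\infty$, put $\ell_i=N_{i+1}/N_i$ and $g_i=\gamma_{N_i}$. Let $\Gamma_i \subset \Gamma$ be the subalgebra spanned by the $\gamma_r$ with $N_i \mid r$, so that $\Gamma_0=\Gamma$.

\begin{lemma} \label{lem:vanish} Suppose that $N_i<\infty$, $a \geq 1$ and $0 \leq a'<N_i$. Then $\gauss{aN_i+a'}{N_i}=0$ if and only if $\ell_i$ is finite and divides $a$.
\end{lemma}

\begin{proof} For $i=0$ the coefficient is $1+Q+\dots+Q^{a-1}$. For $i \geq 1$ it is the image of $a$ in $k$, by \eqref{eq:Lucas}.
\end{proof}

\begin{lemma} \label{lem:structure} Suppose that $N_i<\infty$. If $N_{i+1}=\infty$ then $\Gamma_i=k[g_i]$, and otherwise
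$$\Gamma_i \cong k[g_i]/(g_i^{\ell_i}) \otimes \Gamma_{i+1}.$$
The generators of a minimal free resolution of $k$ over $\Gamma_i$ are counted by
$$\prod_{s \geq i} \frac{1+tx^{N_s}}{1-t^2x^{N_{s+1}}},$$
where a generator of homological degree $j$ and weight $2w$ contributes $x^wt^j$.
\end{lemma}

\begin{proof} By Lemma \ref{lem:vanish}, $g_i^a$ is a nonzero multiple of $\gamma_{aN_i}$ for $a<\ell_i$, and $g_i^{\ell_i}=0$ if $\ell_i$ is finite. In that case \eqref{eq:Lucas} gives $\gamma_{aN_i}\gamma_{bN_{i+1}}=\gamma_{aN_i+bN_{i+1}}$ for $a<\ell_i$. This proves the first statement.

Over $k[g_i]/(g_i^{\ell_i})$, the module $k$ has the periodic resolution whose differentials are alternately $g_i$ and $g_i^{\ell_i-1}$. For each $b \geq 0$ it has a generator of weight $2bN_{i+1}$ in degree $2b$, and one of weight $2(bN_{i+1}+N_i)$ in degree $2b+1$. Over $k[g_i]$ the resolution stops in degree $1$. The minimal resolution over $\Gamma_i$ is the tensor product of these resolutions for $g_i,g_{i+1},\dots$, only finitely many of which contribute in each weight.
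\end{proof}

\subsection{The cohomology of $X$}

For $N_i<\infty$, let $X_i \subset X$ be the sum of the $Dz_u$ with $N_i \mid u$. This is a $\Gamma_i$-submodule, and $X_0=X$. If also $N_{i+1}<\infty$, let $X_i'$ be the sum of the $Dz_u$ with $u \equiv N_i \pmod{N_{i+1}}$. This is a $\Gamma_{i+1}$-submodule. Put
$$f_i = \prod_{h=N_i-1}^{N_{i+1}-2} (\alpha-Q^h\beta).$$
Since $f_i$ is a nonzero homogeneous polynomial, it acts surjectively on $D$. Its kernel $D[f_i]$ is dual to $k[\alpha,\beta]/(f_i)$, and so has Hilbert series $(1-x^{N_{i+1}-N_i})/(1-x)^2$.

\begin{lemma} \label{lem:maps} Suppose that $N_{i+1}<\infty$.
\begin{enumerate}
\item The element $g_i$ annihilates $X_{i+1}$.
\item The map $g_i^{\ell_i-1} : X_i' \to X_{i+1}$ is surjective, with kernel
$$K_i = \bigoplus_{b \geq 0} D[f_i] \, z_{bN_{i+1}+N_i}.$$
\item Elements of $\Gamma_{i+1}$ of positive weight annihilate $K_i$.
\end{enumerate}
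\end{lemma}

\begin{proof} The scalar in \eqref{eq:action} for the action of $g_i$ on $Dz_{aN_i}$ is $\gauss{aN_i+N_i-1}{N_i}$. By Lemma \ref{lem:vanish} it vanishes exactly when $\ell_i \mid a$, which gives (1).

Now let $u=bN_{i+1}+N_i$. Since $\ell$ divides $N_{i+1}$ we have $Q^{N_{i+1}}=1$, so
\begin{equation} \label{eq:fi}
\prod_{h=u-1}^{(b+1)N_{i+1}-2}(\alpha-Q^h\beta)=f_i.
\end{equation}
None of the scalars met in applying $g_i^{\ell_i-1}$ to $Dz_u$ vanishes. This map is therefore a nonzero multiple of $dz_u \mapsto f_i d z_{(b+1)N_{i+1}}$, and (2) follows.

Lastly, if $r \geq N_{i+1}$ then the product in \eqref{eq:action} contains all of the factors in \eqref{eq:fi}. It thus annihilates $D[f_i]$, which gives (3).
\end{proof}

For $N_i<\infty$, write
$$P_i=\sum_{n,j} \dim H^j(\Gamma_i;X_i \cap X(n))\,x^nt^j,$$
and put $P_i=0$ if $N_i=\infty$.

\begin{proposition} \label{prop:recursion} If $N_i<\infty$ then
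$$P_i = P_{i+1} + \frac{t\,(x^{N_i-1}-x^{N_{i+1}-1})}{(1-x)^2} \prod_{s>i} \frac{1+tx^{N_s}}{1-t^2x^{N_s}}.$$
\end{proposition}

\begin{proof} Every map below respects the decomposition $X=\bigoplus_n X(n)$. We work with one summand at a time, but suppress $n$.

Suppose first that $N_{i+1}=\infty$, so that $\Gamma_i=k[g_i]$. The cohomology is then computed by the two term complex going from the weight $0$ part of $X_i$, which is zero, to its weight $2N_i$ part $Dz_{N_i}$. Hence $P_i=tx^{N_i-1}/(1-x)^2$, as claimed.

Now let $N_{i+1}<\infty$. Let $F$ be the periodic resolution of $k$ over $k[g_i]/(g_i^{\ell_i})$, and let $F'$ be a minimal resolution over $\Gamma_{i+1}$. Then
$$\Hom_{\Gamma_i}(F \otimes F',X_i) = \Hom_{\Gamma_{i+1}}(F',C),$$
where $C^j$ is a copy of $X_i$ with its weights lowered by that of the generator of $F_j$. The differentials of $C$ are alternately $g_i$ and $g_i^{\ell_i-1}$.

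All weights of $F'$ are divisible by $2N_{i+1}$, so we may discard the other weights of $C$. Ignoring the shifts, what remains is
$$X_{i+1} \xrightarrow{\ g_i\ } X_i' \xrightarrow{\ g_i^{\ell_i-1}\ } X_{i+1} \xrightarrow{\ g_i\ } X_i' \xrightarrow{\ g_i^{\ell_i-1}\ } \cdots.$$
By Lemma \ref{lem:maps}(1), this complex of $\Gamma_{i+1}$-modules is the direct sum of $X_{i+1}$ in degree $0$, which contributes $P_{i+1}$, and of a two term complex in degrees $2b+1$ and $2b+2$ for each $b \geq 0$. By Lemma \ref{lem:maps}(2), the latter is quasi-isomorphic to $K_i$, placed in degree $2b+1$ and with weights lowered by $2(bN_{i+1}+N_i)$.

Since $F'$ is minimal, Lemma \ref{lem:maps}(3) shows that the complex of maps from $F'$ to this shift of $K_i$ has zero differential. A generator of $F'$ of degree $j$ and weight $2w$ therefore contributes a copy of $D[f_i]z_u$ in cohomological degree $j+2b+1$, where $u=w+bN_{i+1}+N_i$. Elements of degree $a$ in this copy belong to $X(a+u-1)$. Summing over $b$ and over the generators, Lemma \ref{lem:structure} gives
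$$P_i-P_{i+1} = \frac{1-x^{N_{i+1}-N_i}}{(1-x)^2} \cdot \frac{t x^{N_i-1}}{1-t^2x^{N_{i+1}}} \cdot \prod_{s>i} \frac{1+tx^{N_s}}{1-t^2x^{N_{s+1}}},$$
which rearranges to the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] The series in question is $P_0$. Since $X_i \cap X(n)=0$ for $n<N_i-1$, the series $P_i$ is divisible by $x^{N_i-1}$, and so tends to zero. Now sum Proposition \ref{prop:recursion} over $i$.
\end{proof}

\section{$q$-Schur algebras} \label{sec:Schur}

\subsection{Recollections} \label{subs:recall}

Let $U$ be Lusztig's divided power form of quantum $\mathfrak{sl}_2$, specialised at $q \in k$. Let $\C$ be the category of finite dimensional $U$-modules of type $1$. Its objects are graded by integer weights, $K$ acts on weight $\mu$ by $q^\mu$, and we write $1_\mu$ for the projection to weight $\mu$. The symmetric binomial coefficients are $\qbin{a}{b}=q^{-b(a-b)}\gauss{a}{b}$.

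We use the Hopf structure in which $E$ and $F$ act on a tensor product as $E \otimes 1+K \otimes E$ and $F \otimes K^{-1}+1 \otimes F$. Then $E^{(r)}$ acts on a tensor product as
\begin{equation} \label{eq:coproduct}
\sum_{s=0}^r q^{s(r-s)} E^{(r-s)}K^s \otimes E^{(s)},
\end{equation}
and on a linear map $f \in \Hom_k(Y,Y') = Y' \otimes Y^*$ by
\begin{equation} \label{eq:adjoint}
E^{(r)} \cdot f = \sum_{s=0}^r (-1)^s q^{s(r-1)} E^{(r-s)} K^s f K^{-s} E^{(s)}.
\end{equation}

Let $V$ be the natural module, with basis $v_+,v_-$ of weights $1,-1$. The $q$-Schur algebra $S_n$ is the image of $U$ in $\End_k(V^{\otimes n})$. We will use the following standard facts, for which see \cite{APW,Donkin,DPS,AST}.

\begin{enumerate}
\item[(Q1)] For $\lambda \geq 0$, the Weyl module $\Delta(\lambda)$ is the universal object of $\C$ generated by a vector of weight $\lambda$ which is killed by every $E^{(r)}$ with $r>0$. The dual Weyl module $\nabla(\lambda)$ is the $\lambda$-th quantum symmetric power of $V$. It has a basis $v_0,\dots,v_\lambda$, with $v_i$ of weight $\lambda-2i$, in which
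$$E^{(r)}v_i=\qbin{i}{r}v_{i-r}, \qquad F^{(r)}v_i=\qbin{\lambda-i}{r}v_{i+r}.$$
The group $\Ext^j_\C(\Delta(\lambda),\nabla(\mu))$ is $k$ if $j=0$ and $\lambda=\mu$, and is zero otherwise.
\item[(Q2)] The algebra $S_n$ has dimension $\binom{n+3}{3}$, and is spanned by the elements $F^{(r)}E^{(m)}1_\mu$. Its finite dimensional modules are the objects of $\C$ with weights in $\{n,n-2,\dots,-n\}$, and $\Ext$ between them is the same over $S_n$ as in $\C$. It is quasi-hereditary, and its standard and costandard modules are the $\Delta(\lambda)$ and $\nabla(\lambda)$ with $\lambda \geq 0$ in this set.
\item[(Q3)] The module $V^{\otimes n}$ is tilting, and $\End_\C(V^{\otimes n}) \cong \TL_n(\delta)$. There is a contravariant duality on $\C$ which exchanges $\Delta(\lambda)$ with $\nabla(\lambda)$ and fixes each indecomposable tilting module up to isomorphism.
\end{enumerate}

\subsection{Restriction to $\Gamma$}

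Setting $\gamma_r=q^{-r(r-1)/2}E^{(r)}$ identifies $\Gamma$ with the span of the $E^{(r)}$. Objects of $\C$ are thus $\Gamma$-modules, and \eqref{eq:coproduct} defines a tensor product of $\Gamma$-modules.

Write $k_\mu$ for the one dimensional $\Gamma$-module of weight $\mu$. Then $Y \otimes k_\mu$ is $Y$ with its weights raised by $\mu$. On $k_\mu \otimes Y$ the action of $\gamma_r$ acquires a factor $q^{\mu r}$, which can be removed by rescaling the weight spaces. Hence $k_\mu \otimes Y \cong Y \otimes k_\mu$.

The next lemma is a form of Kempf's vanishing theorem. We include the short proof.

\begin{lemma} \label{lem:Kempf} For $Y \in \C$ and all $j$, we have
\begin{enumerate}
\item $H^j(\Gamma;Y) \cong \Ext^j_\C(k,Y)$,
\item $H^j(\Gamma;Y \otimes k_1)=0$, and
\item $H^{j+1}(\Gamma;Y \otimes k_2) \cong H^j(\Gamma;Y)$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $I(\mu)$ be the graded dual of $\Gamma$, with its socle placed in weight $\mu$. It has a basis $v_i$ ($i \geq 0$) with $E^{(r)}v_i=\qbin{i}{r}v_{i-r}$. It is injective, so its cohomology is $k$ in degree $0$ if $\mu=0$, and vanishes otherwise.

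For $\varepsilon \in \{0,1\}$, (Q1) embeds $\nabla(\lambda) \otimes k_\varepsilon$ in $I(\lambda+\varepsilon)$, and the quotient has weights at most $\varepsilon-\lambda-2<0$. A module with only negative weights has no cohomology, because $k$ has a free resolution generated in non-negative weights. It follows that $H^j(\Gamma;\nabla(\lambda))=0$ for $j>0$, and $H^j(\Gamma;\nabla(\lambda) \otimes k_1)=0$ for all $j$.

The even and odd weight parts of $Y$ are modules over $q$-Schur algebras, by (Q2). Taking injective resolutions there gives a right resolution of $Y$ by objects with $\nabla$-filtrations, and (2) follows. The terms of this resolution are acyclic for both sides of (1). The two sides agree in degree $0$ by the universal property of $\Delta(0)=k$, and (1) follows.

For (3), use the exact sequence of $\Gamma$-modules $0 \to k_1 \to V \to k_{-1} \to 0$ to obtain
$$0 \to Y \otimes k_2 \to Y \otimes V \otimes k_1 \to Y \to 0,$$
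and apply (2) to $Y \otimes V$.
\end{proof}

Any $S_n$-bimodule is a $U$-module under the adjoint action. In particular, $S_n$ is a subobject of $\End_k(V^{\otimes n})$ in $\C$.

\begin{lemma} \label{lem:HH} We have $\HH^j(S_n) \cong H^j(\Gamma;S_n)$.
\end{lemma}

\begin{proof} Choose an injective resolution of the bimodule $S_n$ whose terms are finite sums of copies of $\Hom_k(S_n,S_n^*)$, where $S_n$ and $S_n^*$ are regarded as left modules. Under the adjoint action this is a resolution in $\C$. Its terms are acyclic for $\Hom_\C(k,-)$, since by (Q2)
$$\Ext^j_\C(k,\Hom_k(S_n,S_n^*)) \cong \Ext^j_\C(S_n,S_n^*) \cong \Ext^j_{S_n}(S_n,S_n^*)=0 \qquad (j>0).$$
The adjoint invariants of a bimodule are its central elements, as for any Hopf algebra. So $\HH^j(S_n) \cong \Ext^j_\C(k,S_n)$, and Lemma \ref{lem:Kempf}(1) finishes the proof.
\end{proof}

\subsection{The Borel subalgebra}

Let $S_n^+ \subset S_n$ be the span of the elements $\gamma_m1_\mu$.

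\begin{lemma} \label{lem:Borel} The space $S_n^+$ is a $\Gamma$-submodule of $S_n$ of dimension $\binom{n+2}{2}$, and $S_n^+ \otimes k_2 \cong X(n)$.
\end{lemma}

\begin{proof} The element $\gamma_m1_\mu$ is zero unless both $\mu$ and $\mu+2m$ are weights of $V^{\otimes n}$. This condition says that $\mu=b-a-m$ for some $a,b \geq 0$ with $a+b+m=n$. If it holds, then a tensor basis vector of weight $\mu$ has $a+m$ factors $v_-$. By \eqref{eq:coproduct}, $\gamma_m$ sends it to a combination of $\binom{a+m}{m}$ distinct basis vectors, with powers of $q$ as coefficients. So $\gamma_m1_\mu \neq 0$.

Different pairs $(m,\mu)$ give maps between different pairs of weight spaces. The nonzero elements $\gamma_m 1_\mu$ therefore form a basis, indexed by the triples $(a,b,m)$, and this gives the dimension.

We have $1_\mu E^{(s)}=E^{(s)}1_{\mu-2s}$ and $E^{(r-s)}E^{(m)}E^{(s)}=\qbin{m+r}{r}\qbin{r}{s}E^{(m+r)}$. So \eqref{eq:adjoint} gives
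$$\gamma_r \cdot (\gamma_m1_\mu) = \gauss{m+r}{r} \sum_{s=0}^r (-1)^s q^{s(r-1+2m)} \qbin{r}{s} \gamma_{m+r}1_{\mu-2s}.$$
The term $\gamma_{m+r}1_{\mu-2s}$ is indexed by $(a-r+s,b-s,m+r)$, and is zero if either of the first two entries is negative. By the $q$-binomial theorem,
$$\sum_{s=0}^r (-1)^s q^{s(r-1+2m)} \qbin{r}{s} \alpha^{r-s}\beta^s = \prod_{h=m}^{m+r-1}(\alpha-Q^h\beta).$$
Comparing with \eqref{eq:action}, we see that $\gamma_m1_\mu \otimes 1 \mapsto d_{a,b}z_{m+1}$ is an isomorphism of $\Gamma$-modules.
\end{proof}

Let $n \geq 1$ and $W=V^{\otimes (n-1)}$. The identification
$$\End_k(V \otimes W) \cong V \otimes \End_k(W) \otimes V^*$$
is $U$-linear. It carries $S_n$ into $V \otimes S_{n-1} \otimes V^*$, because $U$ acts on $V \otimes W$ through its coproduct. The line $kv_+$ is a $\Gamma$-submodule of $V$, so we have $\Gamma$-linear surjections $V \to V/kv_+=k_{-1}$ and $V^* \to (kv_+)^*=k_{-1}$. Let $\rho$ be the composite
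\begin{equation} \label{eq:rho}
S_n \to V \otimes S_{n-1} \otimes V^* \to V \otimes S_{n-1} \otimes k_{-1} \to k_{-1} \otimes S_{n-1} \otimes k_{-1}.
\end{equation}
Concretely, $\rho(f)$ sends $w \in W$ to the coefficient of $v_-$ in $f(v_+ \otimes w)$.

\begin{lemma} \label{lem:rho} The map $\rho$ is surjective, and its kernel is $S_n^+$.
\end{lemma}

\begin{proof} Let $w$ have weight $\mu$. Up to powers of $q$ which depend only on $r$, $m$ and $\mu$, the element $E^{(m)}$ sends $v_+ \otimes w$ to $v_+ \otimes E^{(m)}w$, and the coefficient of $v_-$ in $F^{(r+1)}(v_+ \otimes E^{(m)}w)$ is $F^{(r)}E^{(m)}w$. Thus $\rho(F^{(r+1)}E^{(m)}1_{\mu+1})$ is a nonzero scalar times $F^{(r)}E^{(m)}1_\mu$, and $\rho$ is surjective by (Q2).

The kernel therefore has dimension $\binom{n+3}{3}-\binom{n+2}{3}=\binom{n+2}{2}$. It contains $S_n^+$, which preserves $v_+ \otimes W$ and has this dimension by Lemma \ref{lem:Borel}.
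\end{proof}

\begin{proposition} \label{prop:two} With the convention $S_{-1}=0$, we have
$$\dim H^{j+1}(\Gamma;X(n)) = \dim \HH^j(S_n)+\dim \HH^j(S_{n-1})$$
for all $n,j \geq 0$. Also, $H^0(\Gamma;X(n))=0$.
\end{proposition}

\begin{proof} The last claim holds because all weights of $X(n)$ are positive. For $n=0$ we have $X(0)=S_0 \otimes k_2$, and the formula follows from Lemmas \ref{lem:Kempf}(3) and \ref{lem:HH}.

Let $n \geq 1$. Tensoring with $k_2$ on the right, Lemmas \ref{lem:Borel} and \ref{lem:rho} give an exact sequence of $\Gamma$-modules
$$0 \to X(n) \to S_n \otimes k_2 \to k_{-1} \otimes S_{n-1} \otimes k_1 \to 0,$$
whose last term is isomorphic to $S_{n-1}$. By \eqref{eq:rho}, the surjection factors through $(V \otimes S_{n-1}) \otimes k_1$. This module has no cohomology, by Lemma \ref{lem:Kempf}(2), so the surjection induces zero on cohomology. The long exact sequence thus breaks into short exact sequences
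$$0 \to H^j(\Gamma;S_{n-1}) \to H^{j+1}(\Gamma;X(n)) \to H^{j+1}(\Gamma;S_n \otimes k_2) \to 0.$$
Lemmas \ref{lem:Kempf}(3) and \ref{lem:HH} identify the outer terms with $\HH^j(S_{n-1})$ and $\HH^j(S_n)$.
\end{proof}

Both of the results on $S_n$ now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:Schur}] Let $\Phi$ be the series on the left hand side. Proposition \ref{prop:two} and Theorem \ref{thm:main} give $t(1+x)\Phi=t\,\Theta/(1-x)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coeffs}] We have
$$\frac{1+tx^N}{1-t^2x^N}=\sum_{j \geq 0} t^jx^{\lceil j/2 \rceil N}.$$
On expanding the products in $\Theta$, a nonzero sequence $\bj$ therefore contributes $t^{|\bj|}x^{w(\bj)}$ to the $i$-th product exactly when $N_i<N(\bj)$. The zero sequence contributes $1$ to every product. The sums over $i$ telescope, giving
$$\Theta = 1+\sum_{\bj \neq 0} t^{|\bj|}x^{w(\bj)}\big(1-x^{N(\bj)-1}\big).$$
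Since $\sum_a c(a)x^a=1/((1-x)(1-x^2))$, the formulas follow.

Every summand in the formula for $\HH^j$ is non-negative, and vanishes unless $n \geq w(\bj) \geq \lceil j/2 \rceil \ell$. If $\ell \geq 3$ and $n \geq \lceil j/2 \rceil \ell$, then the summand for $(j,0,0,\dots)$ is positive. This proves the last statement.
\end{proof}

\section{Temperley-Lieb algebras}

Write $T=V^{\otimes n}$. A tilting $S_n$-module is \emph{full} if it contains every indecomposable tilting $S_n$-module as a summand. By Ringel's theorem \cite{Ringel}, the endomorphism algebra $\Lambda$ of a full tilting module $T'$ is quasi-hereditary. The functor $\mathrm{RHom}_{S_n}(T',-)$ is a derived equivalence, and takes the $\nabla(\lambda)$ to the standard right $\Lambda$-modules. In particular $\HH^*(\Lambda) \cong \HH^*(S_n)$, by \cite{Happel,Rickard}.

\begin{proof}[Proof of Theorem \ref{thm:TL}] The indecomposable tilting module of highest weight $\lambda$ is a summand of $V^{\otimes \lambda}$. The zigzag identity makes $V$ a summand of $V^{\otimes 3}$, so $V^{\otimes \lambda}$ is a summand of $T$ whenever $1 \leq \lambda \leq n$ and $\lambda \equiv n \pmod 2$. If $\delta \neq 0$ then $k$ is also a summand of $V^{\otimes 2}$. Under either hypothesis $T$ is therefore full, and its endomorphism algebra is $\TL_n(\delta)$ by (Q3).
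\end{proof}

For the rest of the paper let $\delta=0$ and $n=2m \geq 2$. Then $q^2=-1$ and $\ell=2$. The argument just given shows that $T \oplus k$ is a full tilting module. Let $\Lambda$ be its endomorphism algebra, and let $e \in \Lambda$ be the projection to $T$, so that $e\Lambda e \cong \TL_n(0)$.

For $a \geq 0$, let $M_a \subset \nabla(2a)$ be the span of $v_0,v_2,\dots,v_{2a}$. These spaces are Frobenius twists of classical symmetric powers, and the exact sequence below is well known (see \cite{Cox}).

\begin{lemma} \label{lem:M} Each $M_a$ is a submodule, and for $a \geq 1$ there is an exact sequence
$$0 \to M_a \to \nabla(2a) \to M_{a-1} \to 0.$$
Moreover, $M_a \otimes V \cong \nabla(2a+1)$.
\end{lemma}

\begin{proof} By \eqref{eq:Lucas}, $\qbin{2b}{r}=0$ for odd $r$, and $\qbin{2b+1}{2r}=(-1)^r\qbin{2b}{2r}$ for all $r$. Together with (Q1), the first identity shows that $M_a$ is a submodule, and that the odd divided powers act as zero on both $M_a$ and $\nabla(2a)/M_a$. The second shows that $v_{2b+1} \mapsto (-1)^bv_{2b}$ is an isomorphism $\nabla(2a)/M_a \to M_{a-1}$.

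In the quantum symmetric algebra of $V$, the space $M_a$ is spanned by the monomials of degree $2a$ in which both exponents are even. A monomial of degree $2a+1$ has exactly one odd exponent, so multiplication $M_a \otimes V \to \nabla(2a+1)$ is bijective.
\end{proof}

\begin{lemma} \label{lem:orthogonal} We have $\Ext^*_\C(T,M_m)=0$. The group $\Ext^j_\C(k,M_m)$ is $k$ for $j=m$, and is zero otherwise.
\end{lemma}

\begin{proof} Since $V$ is self-dual, Lemma \ref{lem:M} gives
$$\Ext^*_\C(T,M_m) \cong \Ext^*_\C(V^{\otimes(n-1)},\nabla(n+1)).$$
This vanishes by (Q1), because $V^{\otimes(n-1)}$ is filtered by modules $\Delta(\lambda)$ with $\lambda<n+1$. For $a \geq 1$ we have $\Ext^*_\C(k,\nabla(2a))=0$, and hence $\Ext^{j+1}_\C(k,M_a) \cong \Ext^j_\C(k,M_{a-1})$. The second statement follows by induction from $M_0=k$.
\end{proof}

In particular $k$ is not a summand of $T$, so $Z=\Lambda/\Lambda e \Lambda$ is one dimensional. Write $\Lambda^{\mathrm{env}}=\Lambda \otimes \Lambda^{\mathrm{op}}$.

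\begin{lemma} \label{lem:depth} We have $\Ext^j_{\Lambda^{\mathrm{env}}}(Z,\Lambda)=0$ for $j<n$.
\end{lemma}

\begin{proof} By Lemma \ref{lem:orthogonal}, the derived equivalence takes $M_m[m]$ to the right module $Z$. If $\Delta^{\mathrm{R}}_\lambda$ denotes a standard right $\Lambda$-module, then
$$\Ext^j_\Lambda(Z,\Delta^{\mathrm{R}}_\lambda) \cong \Ext^{j-m}_{S_n}(M_m,\nabla(\lambda))=0 \qquad (j<m).$$
The duality of (Q3) gives an anti-automorphism of $\Lambda$ which fixes $e$ and preserves the labelling of the simple modules. The same vanishing therefore holds for the standard left modules $\Delta^{\mathrm{L}}_\lambda$.

A heredity chain filters the bimodule $\Lambda$ with subquotients $\Delta^{\mathrm{L}}_\lambda \otimes \Delta^{\mathrm{R}}_\lambda$. The bimodule $Z$ is the tensor product over $k$ of the left module $Z$ and the right module $Z$. By the K\"unneth theorem, $\Ext^j_{\Lambda^{\mathrm{env}}}(Z,\Delta^{\mathrm{L}}_\lambda \otimes \Delta^{\mathrm{R}}_\lambda)=0$ for $j<2m$, and the lemma follows.
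\end{proof}

It remains to pass from $\Lambda$ to $e \Lambda e$.

\begin{proof}[Proof of Theorem \ref{thm:even}] Put $A=e\Lambda e$, and let $P \to A$ be the bar resolution. Then $P'=\Lambda e \otimes_A P \otimes_A e\Lambda$ is a complex of projective $\Lambda$-bimodules, and
$$\Hom_{\Lambda^{\mathrm{env}}}(P',\Lambda) \cong \Hom_{A \otimes A^{\mathrm{op}}}(P,A).$$
Let $L$ be the mapping cone of the multiplication map $P' \to \Lambda$. We obtain a long exact sequence
$$\cdots \to \Ext^j_{\Lambda^{\mathrm{env}}}(L,\Lambda) \to \HH^j(\Lambda) \to \HH^j(A) \to \Ext^{j+1}_{\Lambda^{\mathrm{env}}}(L,\Lambda) \to \cdots.$$

The map $P \to A$ is a homotopy equivalence of left $A$-modules and of right $A$-modules, so $eL$ and $Le$ are acyclic. Each homology group of $L$ is thus a direct sum of copies of $Z$, and these groups lie in non-negative homological degrees. By Lemma \ref{lem:depth} and the hyperext spectral sequence, $\Ext^j_{\Lambda^{\mathrm{env}}}(L,\Lambda)=0$ for $j<n$. Hence $\HH^j(\Lambda) \to \HH^j(A)$ is bijective for $j \leq n-2$ and injective for $j=n-1$. Since $\HH^*(\Lambda) \cong \HH^*(S_n)$ and $A \cong \TL_n(0)$, this is the result.
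\end{proof}

\end{document}
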